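\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{\sc Rate-Optimal Bootstrap Calibration of $K$-Sample Tests for Functional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bootstrap test for the equality of the covariance operators, or of the mean functions, of $K$ populations of curves. Its size differs from the nominal level by at most a constant times $\delta_N=K^{-1}(\sum_i n_i^{-1})^{1/2}$, which is $N^{-1/2}$ when the $N$ curves are split equally. The bound holds for every $K\ge2$ and all sample sizes $n_i\ge8$, with a constant depending only on the level and on one moment ratio. The populations may have different fourth moments, and no condition is placed on rank, eigenvalue gaps or eigenvalue decay. The bootstrap estimates the null distribution, above any fixed quantile, at the same rate. This rate is minimax, for means in every design and for covariances in balanced designs, and in general it cannot be attained on the whole real line. The test remains asymptotically valid with only four moments of the curves (two for means).

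\medskip\noindent
{\em Some key words:} {\sc Berry--Esseen Bound; Bootstrap; Covariance Operator; Functional Data; Invariance Principle; $K$-sample Problem.}
\end{abstract}

\section{\sc Introduction}

When curves are observed in several groups, one of the first questions is whether the groups share a mean function or a covariance operator. Statistics based on the $L^2$ or Hilbert--Schmidt distance address this question without a truncation parameter. Their null distributions, however, involve infinitely many unknown eigenvalues and have to be estimated.

Paparoditis \& Sapatinas (2014) proposed to do this by resampling under the null hypothesis. Their Theorem 3.1 shows that resampling pooled residuals is consistent for the Hilbert--Schmidt statistic. It concerns two samples of comparable sizes, gives no rate, and assumes that the fourth-order operators $\cB_1$ and $\cB_2$ of the populations coincide. The last assumption is not part of the null hypothesis, and pooling can fail without it (Remark~\ref{re:pool}).

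Other work treats particular regimes. Boente {\em et al.} (2018) calibrated the covariance test for a fixed number of fixed populations. For means, Jim\'enez-Gamero \& Franco-Pereira (2021) obtained a normal limit as $K\to\infty$, while Wang \& Xu (2022) gave a two-sample randomization test whose size is asymptotically correct for arbitrary spectra and unbalanced samples. For two covariance matrices, Wang (2026) obtained a Gaussian comparison of order $n^{-1/14}$ without spectral restrictions, together with an $F$ calibration whose error can persist under a spike. Kim \& Ramdas (2024) avoid the dependence on the spectrum by splitting the sample, at some cost in power.

Sharp rates for the unsplit statistics have been tied to the spectrum. Bentkus \& G\"otze (1999) reached $n^{-1}$ for the limit approximation of degenerate $U$-statistics with sufficiently many nonzero eigenvalues. For a fixed kernel of rank $r$ with three moments, Liu {\em et al.} (2026) found the exact Kolmogorov rate $n^{-\min(r,3)/6}$. If the law varies with $n$, the rate can be $n^{-1/12}$ (Huang \& Orbanz, 2024). Chakraborty \& Das (2026) studied Gaussian and bootstrap approximations for norms of Hilbert-valued $U$-statistics. With four moments and a second eigenvalue bounded below, their Gaussian approximation has order $n^{-1/8}$, and they ask whether $n^{-1/2}$ is attainable.

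We show that, above any fixed quantile, the spectrum is no obstacle to the parametric rate. One procedure attains the error $\delta_N$ for two large samples, for many small samples, and for everything in between. The main tool is an invariance principle with a Berry--Esseen rate (Proposition~\ref{pr:inv}), which needs no smoothness of the distribution of the data.

Several ingredients are borrowed. For $K=2$ the bias-corrected statistics are those of Chen \& Qin (2010) and Li \& Chen (2012). Multipliers for degenerate $U$-statistics go back to Dehling \& Mikosch (1994). We use the replacement method of Mossel {\em et al.} (2010), and we bound characteristic functions by isolating a small block of observations, as in G\"otze (1979) and van Zwet (1984). Splitting a remainder into pieces that each omit a block is a device also used by Liu {\em et al.} (2026). Lemma~\ref{le:gram} is in the spirit of Koltchinskii \& Gin\'e (2000).

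Section~\ref{sec:meth} describes the procedure, Section~\ref{sec:val} states its properties, and Section~\ref{sec:conc} lists what remains open. All proofs are in the Appendix.

\section{\sc Bootstrap-based Testing Methodology}\label{sec:meth}

\subsection{\sc Model and Assumptions}

We observe independent random elements $X_{i,j}=\mu_i+\varepsilon_{i,j}$, $1\le i\le K$, $1\le j\le n_i$, of a separable Hilbert space such as $L^2[0,1]$. Within group $i$ the errors are identically distributed, with mean zero and covariance operator $\mathcal C_i$. Throughout, $K\ge2$, $n_i\ge8$, and
\[
N=\sum_i n_i,\qquad \gamma_i=1-\frac{n_i}N,\qquad \delta_N=\frac1K\Big(\sum_i\frac1{n_i}\Big)^{1/2}.
\]
Notice that $\delta_N\to0$ if and only if $K+\min_i n_i\to\infty$.

Let $g$ be a symmetric, square integrable kernel with values in a separable Hilbert space, and put $\theta_i=\EE g(X_{i,1},X_{i,2})$. We test
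\[
H_0:\ \theta_1=\dots=\theta_K .
\]
The choice $g(x,y)=\frac12(x-y)\otimes(x-y)$, with the Hilbert--Schmidt norm $\|\cdot\|_S$, gives $\theta_i=\mathcal C_i$, whatever the means are. The choice $g(x,y)=\frac12(x+y)$ gives $\theta_i=\mu_i$.

Write $g_i=g-\theta_i$. Let $Y_{i,j}=2\EE[g_i(X_{i,j},X_{i,l})\mid X_{i,j}]$, $l\ne j$, and let $\cB_i$ be its covariance operator. In the two examples $Y_{i,j}$ is $\varepsilon_{i,j}\otimes\varepsilon_{i,j}-\mathcal C_i$ and $\varepsilon_{i,j}$, respectively. We assume $b^2:=K^{-1}\sum_i\gamma_i^2\|\cB_i\|_S^2>0$. With $\|\cdot\|_p$ denoting the $L^p(\PP)$ norm, our bounds depend on the populations only through a number $\kappa$ such that
\begin{equation}\label{eq:kappa}
\gamma_i\gamma_k\,\big\|\la g_i(X_{i,1},X_{i,2}),g_k(X_{k,3},X_{k,4})\ra\big\|_4^2\le\kappa b^2,\qquad 1\le i,k\le K .
\end{equation}

\begin{remark}{\rm
For covariances, $\kappa$ stays bounded if the $\EE\|\varepsilon_{i,1}\|^8$ are bounded and $b$ is bounded below. For Gaussian curves with any common $\mathcal C\ne0$, $g_i(X_{i,1},X_{i,2})$ has the law of $Y_{i,1}$, and hypercontractivity gives an absolute $\kappa$. For two means, the condition $\EE\la\varepsilon_{i,1},u\ra^4\le c\la\mathcal C_iu,u\ra^2$ for all $u$, which holds under the assumptions of Wang \& Xu (2022), gives $\kappa=2c$.}
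\end{remark}

\subsection{\sc The Test Statistics}

Let $\hat\theta_i$ be the average of $g$ over pairs from group $i$. This is the sample covariance operator with divisor $n_i-1$, or the sample mean. Put $\hat\theta=\sum_in_i\hat\theta_i/N$, $a_{ii}=n_i\gamma_i$, and $a_{ik}=-n_in_k/N$ for $i\ne k$. The usual statistic and its bias-corrected form are
\[
T_N=\sum_in_i\|\hat\theta_i-\hat\theta\|^2=\sum_{i,k}a_{ik}\la\hat\theta_i,\hat\theta_k\ra,\qquad U_N=\sum_{i,k}a_{ik}U_{ik}.
\]
Here $U_{ik}$ averages $\la g(x_1,x_2),g(x_3,x_4)\ra$ over distinct observations, with $x_1,x_2$ from group $i$ and $x_3,x_4$ from group $k$. For $K=2$, apart from the divisors and a constant factor, $T_N$ is the statistic of Paparoditis \& Sapatinas (2014).

Let $T_N^0$ and $U_N^0$ be computed with $g_i$ in place of $g$ in group $i$. They equal $T_N$ and $U_N$ under $H_0$. In general $\hat m:=T_N-U_N=T_N^0-U_N^0$.

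\subsection{\sc The Bootstrap-based Testing Procedure}

We label observations by $p,q$, always with $p$ in group $i$ and $q$ in group $k$. Put $c_{ii}=\gamma_i/(n_i-1)$, and $c_{ik}=-1/N$ for $i\ne k$.

\medskip\noindent{\bf Step 1:} Form the $N\times N$ matrix $\hat A$ with zero diagonal and
\[
\hat A_{pq}=4c_{ik}\operatorname{ave}\big\la g(X_p,x_1)-g(x_2,x_1),\ g(X_q,x_3)-g(x_4,x_3)\big\ra .
\]
The average is taken as in $U_{ik}$, leaving out $p$ and $q$. Let $\hat A_o$ be $\hat A$ with its within-group blocks set to zero.

\medskip\noindent{\bf Step 2:} With $g_{ab}=g(x_a,x_b)$, put
\[
\Psi_2=4\la g_{13},g_{24}\ra,\qquad \Psi_4=\tfrac13\big(\la g_{12},g_{34}\ra+\la g_{13},g_{24}\ra+\la g_{14},g_{23}\ra\big),\qquad \Psi_3=4\Psi_4 .
\]
Let $\nabla_a$ subtract from a function its value with $x_a'$ in place of $x_a$. Let $\hat\zeta_{i,r}$ be the average of
$2^{-r}(\nabla_1\cdots\nabla_r\Psi_r)(\nabla_1\cdots\nabla_r\Psi_r)'$
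over distinct $x_1,\dots,x_4,x_1',\dots,x_4'$ from group $i$, where the last prime replaces $x_a$ by $x_a'$ for all $a>r$. Calculate
\[
\hat\sigma^2=\sum_ia_{ii}^2\sum_{r=2}^4\binom{n_i}r^{-1}\hat\zeta_{i,r}+2\|\hat A_o\|_S^2 .
\]

\noindent{\bf Step 3:} Put $A^*=\hat\sigma\hat A/(\sqrt2\|\hat A\|_S)$, or $A^*=0$ if $\hat\sigma^2\le0$ or $\hat A=0$. With independent standard normal multipliers $Z_p$, generate
\[
U_N^*=\sum_{p\ne q}A^*_{pq}Z_pZ_q,\qquad T_N^*=\hat m+U_N^* .
\]
Denote their distribution functions given the data by $G_U^*$ and $G_T^*$.

\medskip\noindent{\bf Step 4:} Reject $H_0$ if $U_N$ exceeds the $(1-\alpha)$-quantile $d^*_\alpha$ of $G_U^*$. Equivalently, reject if $T_N$ exceeds the $(1-\alpha)$-quantile of $G^*_T$.

\medskip
Step 1 estimates the shape of the null distribution and Step 2 its variance. The terms with $r=3,4$ vanish for means. For covariances they account for the estimation of the $\mu_i$, which matters when there are many small groups.

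\begin{remark}\label{re:pool}{\rm
Some change to the pooled scheme is necessary. Let $K=2$ and $n_1/N\to t$, and let the curves be random multiples of one function, so that $\cB_1,\cB_2$ are numbers. Under $H_0$, $\sqrt{n_1n_2/N}(\hat\theta_1-\hat\theta_2)$ has limiting variance $(1-t)\cB_1+t\cB_2$, whereas pooled resampling produces $t\cB_1+(1-t)\cB_2$. The limiting size can therefore be any number in $(0,1)$.}
\end{remark}

\section{\sc Bootstrap Validity}\label{sec:val}

For an estimate $\hat G$ of the distribution function of $V$ and $0\le\beta<1$, put
\[
\rho_\beta(\hat G,V)=\sup\big\{|\hat G(x)-\PP(V\le x)|:\ \PP(V\le x)\ge\beta\big\}.
\]
Thus $\rho_0$ is the Kolmogorov distance, and $\rho_\beta$ disregards the points below the $\beta$-quantile.

\subsection{\sc Accuracy and Consistency of the Bootstrap}

\begin{theorem}\label{th:main}
Assume (\ref{eq:kappa}) and let $\alpha,\beta\in(0,1)$. For all $K\ge2$ and $n_1,\dots,n_K\ge8$:

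(i) whether or not $H_0$ holds, $\EE\rho_\beta(G_U^*,U_N^0)\le C(\kappa,\beta)\,\delta_N$;

(ii) under $H_0$, $|\PP(U_N>d_\alpha^*)-\alpha|\le C(\kappa,\alpha)\,\delta_N$.
\end{theorem}

To estimate the distribution of the uncorrected statistic, its center must be estimated as well.

\begin{theorem}\label{th:T}
If $\gamma_i^2\,\EE\|g_i(X_{i,1},X_{i,2})\|^4\le\kappa b^2$ for all $i$, then, for $\beta\in(0,1)$,
\[
\EE\rho_\beta(G_T^*,T_N^0)\le C(\kappa,\beta)\sqrt K\,\delta_N\le C(\kappa,\beta)\,(\min_in_i)^{-1/2}.
\]
\end{theorem}

If no rate is wanted, half as many moments suffice.

\begin{theorem}\label{th:min}
Consider a sequence of designs and populations with $\delta_N\to0$ and $\inf b>0$, for which the variables $\|g_i(X_{i,1},X_{i,2})\|^2$ are uniformly integrable. Then $\rho_0(G_U^*,U_N^0)\to0$ in probability, and under $H_0$ the rejection probability tends to $\alpha$. If $K$ is bounded, also $\rho_0(G_T^*,T_N^0)\to0$ in probability.
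\end{theorem}

For two fixed populations with nonzero $\cB_i$, this gives for the new bootstrap the conclusion of Theorem 3.1 of Paparoditis \& Sapatinas (2014). The moment condition is the same, and neither $\cB_1=\cB_2$ nor comparable sample sizes are needed.

\begin{remark}{\rm
Let $\bar\theta=\EE\hat\theta$ and $\Theta=\sum_in_i\|\theta_i-\bar\theta\|^2$. Then
\[
U_N=\Theta+U_N^0+2\sum_in_i\la\theta_i-\bar\theta,\hat\theta_i-\theta_i\ra .
\]
By (\ref{eq:kappa}), the last term has variance at most $8\sqrt\kappa\,b\sum_in_i\|\theta_i-\bar\theta\|^2/\gamma_i\le24\sqrt\kappa\,b\,\Theta$, because $n_i\|\theta_i-\bar\theta\|^2\le\gamma_i\Theta$ and at most one $\gamma_i$ is below $1/2$. The moment bounds in the Appendix show that $U_N^0$ and $\hat\sigma$, hence also $d_\alpha^*$, are $O_P(b\sqrt K)$. For bounded $\kappa$, the power therefore tends to one whenever $\Theta/(b\sqrt K)\to\infty$.}
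\end{remark}

\subsection{\sc Optimality}

\begin{theorem}\label{th:low}
Let $X_{i,j}=\xi_{i,j}\varphi$, where $\|\varphi\|=1$ and $\xi_{i,j}\sim N(0,\vartheta_i)$ with $1\le\vartheta_i\le2$, so that (\ref{eq:kappa}) holds with an absolute $\kappa$. Let $\hat G$ be any estimator and $\beta\in(0,1)$. Take suprema over the $(\vartheta_i)$ that satisfy $H_0$.

(i) For means and every design, $\sup\EE\rho_\beta(\hat G,U_N)\ge c(\beta)\delta_N$.

(ii) For covariances the same holds if $n_1=\dots=n_K$ and $N\ge N_0(\beta)$.

(iii) For means with $K=2$ and $n_1=n_2$, $\sup\EE\rho_0(\hat G,U_N)\ge cN^{-1/4}$.
\end{theorem}

Thus the rate in Theorem~\ref{th:main}(i) cannot be improved, the condition $\delta_N\to0$ is necessary for uniformly consistent estimation, and the restriction $\beta>0$ cannot be removed.

\section{\sc Conclusions}\label{sec:conc}

A single calibration of the distance-based tests is valid whenever the number of groups or the smallest sample size is large, and it estimates the relevant part of the null distribution at the best possible rate. Our lower bounds concern that estimation problem. They do not exclude a smaller size error under further assumptions. We have not determined the minimax rate for $\rho_0$. The constants are not explicit, and the numerical behavior of the procedure has not been examined here.

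\section{\sc Appendix: Proofs}

The constants $C,c,C_p$ depend only on the constants in the relevant hypotheses, and $C_p$ also on $p$. We work with a parameter $\delta>0$, which is taken smaller than a suitable constant; our upper bounds on differences of probabilities are trivial otherwise. Put
\[
\epsilon=\delta^{1/45},\qquad L=\epsilon^{-3}=\delta^{-1/15},\qquad \Lambda(y)=\frac L{1+L^2y^2}.
\]
An event is {\em rare} if its probability is at most $C_p\epsilon^p$ for every $p$.

We use three standard facts. Polynomials of bounded degree in Gaussian variables or random signs, possibly Hilbert-valued, satisfy $\|V\|_p\le C_p\|V\|_2$ (hypercontractivity). Gaussian quadratic polynomials satisfy
\begin{equation}\label{eq:cw}
\PP(|V|\le u\|V\|_2)\le Cu^{1/2}
\end{equation}
(Carbery \& Wright, 2001). A $U$-statistic of order $m$ in $n$ observations has variance at most $m/n$ times the second moment of its kernel. For the Malliavin derivative $D$ and its adjoint $\operatorname{div}$, see Nourdin \& Peccati (2012).

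\subsection{\sc An Invariance Principle}

Let $\omega_1,\dots,\omega_n$ be independent. Fix $w_j\ge0$ with $\sum w_j\le1$ and $\sum w_j^2\le\delta^2$, so that $\sum w_j^{3/2}\le\delta$. A variable has {\em degree} at most $d$ if it is a sum of integrable functions of at most $d$ coordinates each. A centered $V$ of bounded degree, with Hoeffding decomposition $\sum_IV_I$, is {\em admissible} if
\[
\sum_{I\ni j}\|V_I\|_4^2\le Cw_j\quad\text{for all }j .
\]
A variable $R$ is {\em negligible} if $R^2\le P$ for some $P$ of bounded degree with $\EE P\le C\delta^2$.

Expanding the fourth power gives $\|X+Y\|_4^2\le\|X\|_4^2+4\|Y\|_4^2$ when $\EE[Y\mid X]=0$. Applying this one coordinate at a time, we obtain
\begin{equation}\label{eq:four}
\Big\|\sum_IV_I\Big\|_4^2\le\sum_I4^{|I|}\|V_I\|_4^2 .
\end{equation}

Let $Z$ be an isonormal process on $\bigoplus_jL_0^2(\omega_j)$, where $L^2_0$ denotes the centered functions. The {\em Gaussian version} $\tilde V$ is the image of $V$ under the linear isometry $\prod_{j\in I}f_j(\omega_j)\mapsto\prod_{j\in I}Z(f_j)$. Making this substitution only in coordinates $1,\dots,j$ defines the hybrid $V^{(j)}$. Each substitution multiplies $\EE V_I^4$ by at most 3, and only if the coordinate lies in $I$. Hence hybrids are admissible. They have the same Gaussian version as $V$, up to an isometry of the underlying space.

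\begin{lemma}\label{le:rep}
Let $\mathbf V$ be a vector of boundedly many admissible variables. Let the derivatives of $\phi$ of order $r\le4$ be bounded by $CL^r$.

(i) Every hybrid satisfies $|\EE\phi(\mathbf V^{(j)})-\EE\phi(\tilde{\mathbf V})|\le CL^3\delta$. Moreover, the sum $\xi_j$ of the terms of $\mathbf V^{(j-1)}$ involving $\omega_j$ satisfies $\|\xi_j\|_4^2\le Cw_j$, and
\begin{equation}\label{eq:rep}
\EE\phi(\mathbf V)-\EE\phi(\tilde{\mathbf V})=\frac16\sum_j\EE\,\phi'''(\mathbf V^{(j-1)})[\xi_j,\xi_j,\xi_j]+O(L^4\delta^2).
\end{equation}

(ii) If $\PP(\operatorname{dist}(\tilde{\mathbf V},E)\le1/(2L))\le C\delta$ for a Borel set $E$, then $\PP(\mathbf V\in E)\le C\delta$.
\end{lemma}

\pf{} (i) The bound on $\xi_j$ is (\ref{eq:four}). Given the other coordinates, step $j$ replaces $\xi_j$ by a centered Gaussian vector with the same covariance. Taylor expansion around $\mathbf V^{(j-1)}-\xi_j$ to second order gives the first claim. Expansion to third order gives (\ref{eq:rep}), since moving the argument of $\phi'''$ by $\xi_j$ costs $O(L^4w_j^2)$.

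(ii) Take a mollified indicator $0\le\psi\le1$, equal to 1 on $E$ and to 0 outside its $1/(2L)$-neighborhood. Put $\phi=\psi^4$, so that $|\phi'''|\le CL^3\phi^{1/4}$. By (i), $\EE\phi(\mathbf V^{(j)})\le CL^3\delta$. By H\"older's inequality, the sum in (\ref{eq:rep}) is at most $CL^3\delta(L^3\delta)^{1/4}=C\delta$. \done

Let $F=F(Z)$ be a Gaussian polynomial of bounded degree with $\|F\|_2\le C$, and put $\Gamma=\|DF\|^2$. We call $F$ {\em regular at $x$} if, for some constant $\eta>0$,
\begin{equation}\label{eq:reg}
\PP(|F-x|\le\eta,\ \Gamma\le u)\le C_pu^p\qquad\text{for all }p\ge1,\ u\ge\epsilon .
\end{equation}

\begin{lemma}\label{le:ibp}
Let $F$ be regular at $x$ and $1\le k\le3$. Let $\phi$ be smooth, with $|\phi|\le C$, $|\phi^{(k)}|\le C\delta^{-3}$, and $|\phi^{(k)}(y)|\le C\epsilon^2$ for $|y|\ge\eta/2$. Let $V$ be $(\Gamma+\epsilon)^{-2}$, or a polynomial in $Z$ of bounded degree with $\|V\|_2\le C$. If $Z=\sqrt{1-\pi}Z'+\sqrt\pi Z''$ with independent copies $Z',Z''$ and $c\le\pi\le1$, then
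\[
\big\|\EE[V\phi^{(k)}(F-x)\mid Z']\big\|_4\le C .
\]
In particular $|\EE V\phi^{(k)}(F-x)|\le C$.
\end{lemma}

\pf{} Let $\chi=\chi_1(F-x)\chi_2(\Gamma/\epsilon)$ be a smooth cutoff, where $\chi_1=1$ on $[-\eta/2,\eta/2]$, $\chi_1=0$ off $[-\eta,\eta]$, $\chi_2=0$ on $[0,1]$ and $\chi_2=1$ on $[2,\infty)$. The hypotheses and (\ref{eq:reg}) with $u=2\epsilon$ give $\|V(1-\chi)\phi^{(k)}(F-x)\|_4\le C$. Integration by parts in $Z''$ gives
\[
\EE[H\psi'(F)\mid Z']=\pi^{-1/2}\,\EE\Big[\psi(F)\Big\{\frac H\Gamma\operatorname{div}''DF-\Big\la D''\frac H\Gamma,DF\Big\ra\Big\}\Bigm|Z'\Big].
\]
Apply this $k$ times, starting from $H=V\chi$. A derivative of $\chi_2$ produces a factor $1/\epsilon$, which is at most $2/\Gamma$ where that derivative is nonzero. So the final weight multiplying $\phi(F-x)$ is bounded by a fixed number of terms
\[
|P|\,\Gamma^{-m}\,\one\{|F-x|\le\eta,\ \Gamma\ge\epsilon\},
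\]
with $m$ bounded and $P$ a polynomial of bounded degree and norm. By (\ref{eq:reg}) and hypercontractivity, these terms are bounded in $L^4$. \done

Call $\phi$ a {\em step} if $|\phi|\le C$ and $|\phi^{(r)}(y)|\le CL^r(1+L|y|)^{-r-1}$ for $1\le r\le7$. Steps satisfy the conditions of Lemma~\ref{le:ibp}, and $\Lambda$ is the derivative of the step $\arctan(Ly)$. A {\em block} is a random set $J$, independent of $\omega$, that contains each index independently with probability $\pi\ge c$. Put $\cF_J=\sigma(J,\omega_j:j\notin J)$.

Let $V$ have degree at most $d$. Color the indices independently and uniformly with $d+1$ colors, and let $J_S$ be the block of indices whose color lies in a nonempty set $S$. Each summand of $V$ misses a color, so inclusion and exclusion give
\begin{equation}\label{eq:color}
V=\sum_{S\ne\emptyset}(-1)^{|S|+1}V^S,\qquad V^S=\EE[V\mid\cF_{J_S}].
\end{equation}

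\begin{lemma}\label{le:weight}
Let $U$ be admissible, $F=\tilde U$ regular at $x$, $\phi$ a step and $1\le k\le3$. For every block $J$ and every $V$ of bounded degree:

(i) $\|\EE[\phi^{(k)}(U-x)\mid\cF_J]\|_4\le C$;

(ii) $|\EE V\phi^{(k)}(U-x)|\le C\|V\|_{4/3}$ and $\EE|V|^{3/4}\Lambda(U-x)\le C\|V\|_1^{3/4}$.
\end{lemma}

\pf{} Resample the coordinates in $J$ four times, obtaining $U_1,\dots,U_4$. The fourth power of the norm in (i) is $\EE\prod_{r=1}^4\phi^{(k)}(U_r-x)$. Enlarge coordinate $j$ to include $\one\{j\in J\}$ and the copies of $\omega_j$. The $U_r$ are then admissible. Comparing covariances shows that their joint Gaussian version is $F(\sqrt{1-\pi}Z'+\sqrt\pi Z_r'')$, $r\le4$, with independent $Z',Z_1'',\dots,Z_4''$. Passing to it costs at most $CL^{4k+3}\delta\le C$ by Lemma~\ref{le:rep}(i), and Lemma~\ref{le:ibp} gives (i). Part (ii) follows from (\ref{eq:color}), (i) and H\"older's inequality, using $|V|^{3/4}\le\sum_S|V^S|^{3/4}$ for the second claim. \done

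Fix a real Schwartz function $\varrho$ whose Fourier transform equals 1 on $[-1,1]$. Put $\varrho_L(y)=L\varrho(Ly)$ and $\phi_0=\one_{(-\infty,0]}*\varrho_L$. Then $\phi_0$ is a step, and
\begin{equation}\label{eq:tail}
|\one\{y\le0\}-\phi_0(y)|\le C_p(1+L|y|)^{-p}.
\end{equation}

\begin{lemma}\label{le:sign}
Let $W=b_0+\sum_jb_je_j+W'$ be a multilinear polynomial of degree at most $d$ in independent signs, where $W'$ collects the terms of degree at least two. Put $v=\sum_{j\ge1} b_j^2$ and $h=(2\sum_{j\ge1} b_j^4/v)^{1/2}$. If $v\ge\epsilon^5$ and $\EE W'^2\le4\epsilon^6$, then for all $y$
\[
|\PP(W\le y)-\EE\phi_0(W-y)|\le C(h+\delta)\,\EE\Lambda(W-y)+C\delta .
\]
\end{lemma}

\pf{} We first show that
\begin{equation}\label{eq:cf}
|\EE e^{\mathrm itW}|\le C\delta^2\qquad\text{for }L\le|t|\le1/h .
\end{equation}
The indices with $|b_j|\le h$ have $t^2b_j^2\le1$, and together they contribute at least $t^2v/2\ge1/(2\epsilon)$ to $\sum t^2b_j^2$. With $m=\epsilon^{-1/2}$, we can form from them at least $t^2v/(8m)$ disjoint sets $I$, each with $\sum_It^2b_j^2\ge m$. A monomial meets at most $d$ of these sets. So for one of them, the part $R$ of $W'$ made of monomials meeting $I$ satisfies $t^2\EE R^2\le32d\epsilon^{1/2}$.

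Replace $e^{\mathrm itR}$ by its Taylor polynomial of order $k-1$. The mean error is at most $C_k\epsilon^{k/4}$, and the polynomial has degree at most $dk$ and $L^2$ norm at most $C_k$. The projection of
\[
e^{\mathrm it\sum_Ib_je_j}=\prod_{j\in I}(\cos tb_j+\mathrm ie_j\sin tb_j)
\]
on degrees at most $dk$ has squared norm at most $2^{dk}\prod_I(1-\frac12\sin^2tb_j)\le2^{dk}e^{-m/4}$. Conditioning on the signs outside $I$ and using the Cauchy--Schwarz inequality, we get $|\EE e^{\mathrm itW}|\le C_k(\epsilon^{k/4}+e^{-m/8})$. Taking $k=360$ proves (\ref{eq:cf}).

Put $a=h+\delta$. If $a\ge1/L$, the lemma follows from (\ref{eq:tail}). Otherwise take Beurling's functions (Vaaler, 1985). These are continuous $M^-\le\one_{(-\infty,0]}\le M^+$, with Fourier spectrum in $[-1/a,1/a]$ and $|M^\pm(y)-\one\{y\le0\}|\le C/(1+y^2/a^2)$. The function $M^\pm-M^\pm*\varrho_L$ has bounded $L^1(\mathbb R)$ norm and spectrum in $L\le|t|\le1/a$. By (\ref{eq:cf}), its expectation at $W-y$ is $O(\delta^2/a)=O(\delta)$. Finally $|\varrho_L|\le C\Lambda$, so convolving two Cauchy densities gives $|M^\pm*\varrho_L-\phi_0|\le Ca\Lambda$. \done

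\begin{proposition}\label{pr:inv}
If $U$ is admissible, $F=\tilde U$ is regular at $x$, and $R$ is negligible, then
\[
|\PP(U+R\le x)-\PP(F\le x)|\le C\delta .
\]
\end{proposition}

\pf{} The main step is to show that, for a block $J$ and an $\cF_J$-measurable $\nu$ with $|\nu|\le1/L$,
\begin{equation}\label{eq:claim}
|\PP(U\le x+\nu)-\EE\phi_0(U-x-\nu)|\le C\delta .
\end{equation}

{\em Introducing signs.} Let $s=\epsilon^4$. Thin $J$ independently to a set $B$ that contains each index with probability $2s$. Let $\omega_j^+,\omega_j^-$ be copies of $\omega_j$, independent for $j\in B$ and equal for $j\notin B$. Realize $\omega_j$ as $\omega_j^{e_j}$, with independent signs $e_j$. Let $\cF\supset\cF_J$ be generated by everything except the signs. Given $\cF$, we have $U=b_0+\sum b_je_j+W'$. Define $v$ and $h$ as in Lemma~\ref{le:sign}. Let $\ell=(\ell_1,\dots,\ell_r)$, $r=180$, consist of copies of $\sum b_je_j$ formed with fresh signs.

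In the enlarged coordinates, $U$, $W'$ and $\ell$ are admissible, since each of their components is a bounded combination of copies of some $U_I$. Each $f\in L^2_0(\omega_j)$ splits as
\[
f(\omega_j)=\tfrac12\{f(\omega_j^+)+f(\omega_j^-)\}+\tfrac12e_j\{f(\omega_j^+)-f(\omega_j^-)\}.
\]
The two maps of $f$ on the right have orthogonal ranges, and multiply inner products by $1-s$ and $s$. Hence $\|W'\|_2\le Cs$. Also, the Gaussian version of $U$ is $F(\sqrt{1-s}Z'+\sqrt sZ'')$, and that of $\ell_a$ is $\sqrt s\,Z_a''(\EE[DF\mid Z'])$, with further independent copies $Z_a''$. Thus
\[
|\tilde\ell|^2=s\,\Gamma'\chi_r^2,\qquad \Gamma'=\|\EE[DF\mid Z']\|^2,
\]
with $\chi^2_r$ independent of $(Z',Z'')$. Since $\|\Gamma'-\Gamma\|_2\le C\sqrt s$, the event $|\Gamma'-\Gamma|>\epsilon/2$ is rare.

{\em Three estimates.} We claim that
\begin{align}
\PP(\EE[W'^2\mid\cF]>4\epsilon^6)&\le C\delta,\label{eq:e1}\\
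\PP(v<\epsilon^5,\ |U-x|\le\eta/2)&\le C\delta,\label{eq:e2}\\
\EE\,h\,\one\{v\ge\epsilon^5\}\Lambda(U-x)&\le C\delta.\label{eq:e3}
\end{align}
By conditional hypercontractivity and the Paley--Zygmund inequality, the probability in (\ref{eq:e1}) is at most $C\PP(|W'|>\epsilon^3)$. The event $|\tilde W'|\ge\epsilon^3/2$ is rare, so Lemma~\ref{le:rep}(ii) gives (\ref{eq:e1}).

Given $\cF$, the vector $\ell$ is independent of $U$, and $|\ell|^2\le2rv$ with probability at least $1/2$. So the probability in (\ref{eq:e2}) is at most $2\PP(|\ell|^2\le2r\epsilon^5,|U-x|\le\eta/2)$. By Lemma~\ref{le:rep}(ii), it suffices to bound $\PP(\Gamma'\chi_r^2\le3r\epsilon,|F-x|\le\eta)$. On this event either $\chi_r^2\le3r\sqrt\epsilon$, which has probability at most $C\epsilon^{r/4}=C\delta$, or $\Gamma'\le\sqrt\epsilon$ and $|F-x|\le\eta$, which is rare by (\ref{eq:reg}).

For (\ref{eq:e3}), put $V=\sum_{j\ge1} b_j^4/(s\delta^2)$, which has bounded degree. We have $b_j=\one\{j\in B\}\EE[e_j\sum_{I\ni j}U_I\mid\cF]$, and $\omega$ is independent of $B$. Hence $\EE b_j^4\le Csw_j^2$ and $\EE V\le C$. On $v\ge\epsilon^5$, Young's inequality gives
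\[
h/\delta\le CV^{1/2}(v/s+\epsilon)^{-1/2}\le C\{1+V^{3/4}+(v/s+\epsilon)^{-2}\}.
\]
Lemma~\ref{le:weight}(ii), in the enlarged coordinates, handles the first two terms. For the third, use conditional Jensen's inequality and then Lemma~\ref{le:rep}(i):
\begin{align*}
\EE(v/s+\epsilon)^{-2}\Lambda(U-x)&\le\EE\{|\ell|^2/(rs)+\epsilon\}^{-2}\Lambda(U-x)\\
&\le\EE(\Gamma'\chi_r^2/r+\epsilon)^{-2}\Lambda(F-x)+C\epsilon^{-2}L^4\delta\\
&\le C\,\EE(\Gamma+\epsilon)^{-2}\Lambda(F-x)+C .
\end{align*}
Lemma~\ref{le:rep} applies because $(s\epsilon)^{-1/2}\le L$. The last line is bounded by Lemma~\ref{le:ibp}.

Now apply Lemma~\ref{le:sign} given $\cF$ where its hypotheses hold, noting that $\Lambda(y-\nu)\le3\Lambda(y)$. Elsewhere, (\ref{eq:tail}) bounds the error by $C\one\{|U-x|\le\eta/2\}+C\delta$. Then (\ref{eq:e1})--(\ref{eq:e3}) yield (\ref{eq:claim}).

{\em The case $R=0$.} Apply (\ref{eq:claim}) with $\nu=0$ to $U$ and to $F$. By (\ref{eq:rep}), and Lemma~\ref{le:weight}(ii) for the hybrids with $V=\xi_j^3$,
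\[
|\EE\phi_0(U-x)-\EE\phi_0(F-x)|\le C\sum_j\|\xi_j\|_4^3+CL^4\delta^2\le C\delta .
\]

{\em General $R$.} It remains to bound $\PP(|U-x|\le|R|)$. If $R^2\le P$ as in the definition, then (\ref{eq:color}) gives $|R|\le C\max_S|P^S|^{1/2}$. Put $\nu_S=\min(C|P^S|^{1/2}+\delta,1/L)$. Outside an event of probability $CL^2\delta^2$ we have $|R|<\max_S\nu_S$. By (\ref{eq:claim}) and Lemma~\ref{le:weight}(i),
\[
\PP(x-\nu_S<U\le x+\nu_S)\le C\delta+C\,\EE\nu_S\Lambda(U-x)\le C\delta+C\|\nu_S\|_{4/3}\le C\delta .
\]
Summing over $S$ completes the proof. \done

\subsection{\sc Quadratic Forms and Gram Matrices}

Let $\mathcal Q$ be the class of variables
\[
F=\sum_{k\ne0}\lambda_k(Z_k^2-1)+\tau Z_0,\qquad c\le\Var F\le C,\qquad \min_k\lambda_k\ge-C\delta^{1/3},
\]
with independent standard normal $Z_k$. We list the positive $\lambda_k$ at $k=1,2,\dots$ and the negative ones at $k=-1,-2,\dots$, by decreasing modulus, padding with zeros. Put $d(\lambda,\lambda')=\sum_k|\lambda_k^3-\lambda_k'^3|$. For self-adjoint operators, $d$ refers to their eigenvalues.

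\begin{lemma}\label{le:quad}
Let $F\in\mathcal Q$ have distribution function $G$, and let $G(x)\ge\beta>0$.

(i) $F$ is regular at $x$, and $G(x+y)-G(x-y)\le C(y+\delta)$ for $y\ge0$.

(ii) If also $G(x)\le1-\beta$, then $G(x+y)-G(x)\ge cy$ for $\delta\le y\le c$.

(iii) If $F'\in\mathcal Q$ and $|\Var F-\Var F'|+d(\lambda,\lambda')\le C\delta$, then $|\PP(F'\le x)-G(x)|\le C\delta$.
\end{lemma}

\pf{} (i) By (\ref{eq:cw}), choose a constant $\eta$ with $G(x-4\eta)\ge\beta/2$. In (\ref{eq:reg}) we may assume that $u$ is small. Write $F=F_1+F_2$, where $F_1$ contains the terms with $\lambda_k>u^{3/4}$, and let $m$ be the sum of these $\lambda_k$. As $\Gamma=4\sum\lambda_k^2Z_k^2+\tau^2$,
\[
0\le F_1+m\le u^{-3/4}\Gamma .
\]
All $\lambda_k$ in $F_2$ have modulus at most $u^{3/4}$, because $u\ge\epsilon$. Put $\Gamma_2=\|DF_2\|^2\le\Gamma$ and $a=\EE\Gamma_2\ge\Var F_2$. Then $\Var\Gamma_2\le Cu^{3/2}a$.

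If $a\ge2u$, hypercontractivity gives $\PP(\Gamma_2\le u)\le C_pu^{p/4}$. If $a<2u$, then $\PP(|F_2|>\eta)\le C_pu^{p/2}$. In that case the events $F\le x-4\eta$ and $|F_2|\le\eta$ intersect, which forces $-m\le x-3\eta$. Consequently $\Gamma\le u$ and $|F_2|\le\eta$ imply $F\le x-2\eta+u^{1/4}<x-\eta$. This proves (\ref{eq:reg}). The second claim follows from Lemma~\ref{le:ibp} with $k=1$ and a smooth ramp of width $4(y+\delta)$.

(ii) Let $\phi$ increase smoothly from 0 to 1 on $[x,x+y]$, with $\phi'\le C/y$. For an independent copy $F^\dagger$, (\ref{eq:cw}) gives $\EE F\phi(F)=\frac12\EE(F-F^\dagger)(\phi(F)-\phi(F^\dagger))\ge c$. As in Nourdin \& Viens (2009), integration by parts gives $\EE F\phi(F)=\EE V\phi'(F)$, where $V=2\sum\lambda_k^2Z_k^2+\tau^2$. By Lemma~\ref{le:ibp},
\[
c^2\le\EE V^2\phi'(F)\cdot\EE\phi'(F)\le C\{G(x+y)-G(x)\}/y .
\]

(iii) Join $F$ to $F'$ by a path $F_t$ in $\mathcal Q$ as follows. Shrink each $\lambda_k$ to whichever of $\lambda_k,\lambda_k'$ has smaller modulus, increasing $\tau^2$ to keep the variance fixed. Do the same starting from $F'$, and connect the two results by varying $\tau^2$. Gaussian integration by parts gives $\EE(Z_k^2-1)\psi(F_t)=2\lambda_k\EE Z_k^2\psi'(F_t)$. Using this twice,
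\[
\frac d{dt}\EE\phi(F_t)=\frac12\Big(\frac d{dt}\Var F_t\Big)\EE\phi''(F_t)+\frac43\sum_k\Big(\frac d{dt}\lambda_k^3\Big)\EE Z_k^2\phi'''(F_t).
\]
The variance and the $\lambda_k^3$ together have total variation at most $C\delta$ along the path. A ramp of width $\delta^{1/4}$ and (\ref{eq:cw}) first give $|\PP(F_t\le x)-G(x)|\le C\delta^{1/8}$. So (i) applies to every $F_t$, with $\beta/2$. A ramp of width $\delta$, Lemma~\ref{le:ibp} and (i) now give the result. \done

\begin{lemma}\label{le:gram}
Let $A_{pq}=h_{pq}(\omega_p,\omega_q)$ be a symmetric matrix with $h_{pp}=0$. Suppose each kernel is centered in each argument and $\sum_q\|A_{pq}\|_4^2\le Cw_p$. Let $\cA$ be the integral operator on $\bigoplus_pL_0^2(\omega_p)$ with kernels $h_{pq}$. There is a negligible $\Delta_0\ge|\|A\|_S^2-\|\cA\|_S^2|$ such that $d(A,\cA)\le C\Delta_0$ whenever $\Delta_0\le1$.
\end{lemma}

\pf{} Put $w_{pq}=\|A_{pq}\|_4^2$ and $\varphi_p=(h_{pq}(\omega_p,\cdot))_q$. The $\varphi_p$ are independent, with $\EE\|\varphi_p\|^4\le Cw_p^2$. Define $\Phi f=(\la\varphi_p,f\ra)_p$, with adjoint $\Phi^{\mathsf T}$. Observe that
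\[
\cA^2=\sum_p\EE\,\varphi_p\otimes\varphi_p,\quad \la\varphi_p,\varphi_q\ra=\sum_r\EE[A_{pr}A_{rq}\mid\omega_p,\omega_q],\quad \cA\varphi_p=\sum_r\EE[A_{pr}\varphi_r\mid\omega_p].
\]
In each case the variables being averaged are conditionally independent. Adding variances gives
\begin{gather*}
\EE\|\Phi^{\mathsf T}\Phi-\cA^2\|_S^2\le C\sum_pw_p^2,\qquad
\EE\|A^2-\Phi\Phi^{\mathsf T}\|_S^2\le\sum_{p,q,r}w_{pr}w_{rq},\\
\EE\|A\Phi-\Phi\cA\|_S^2\le C\sum_{p,r}w_{pr}w_r .
\end{gather*}
All three bounds are at most $C\delta^2$. Both $\|A\|_S^2$ and $\|\Phi\|_S^2$ have mean $\|\cA\|_S^2\le C$ and, by the Efron--Stein inequality, variance at most $C\delta^2$. Let $\Delta_0$ be the sum of the three norms and these two absolute deviations. It is negligible.

Let $f$ be 5-Lipschitz with $f(0)=0$. Then
\begin{align*}
\tr f(A)A^2-\tr f(\cA)\cA^2={}&\tr f(A)(A^2-\Phi\Phi^{\mathsf T})+\tr\{f(A)\Phi-\Phi f(\cA)\}\Phi^{\mathsf T}\\
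&+\tr f(\cA)(\Phi^{\mathsf T}\Phi-\cA^2).
\end{align*}
Writing entries in eigenbases of $A$ and $\cA$ shows that $\|f(A)\Phi-\Phi f(\cA)\|_S\le5\|A\Phi-\Phi\cA\|_S$. So the display is at most $C\Delta_0$ if $\Delta_0\le1$.

Finally, let $n_A(y)$ be the number of eigenvalues above $y$ if $y>0$, and minus the number below $y$ if $y<0$. Define $\psi(0)=0$ and $\psi'(y)=3y^2\operatorname{sign}(n_A(y)-n_\cA(y))$. Then
\[
d(A,\cA)=\int3y^2|n_A-n_\cA|\,dy=\tr\psi(A)-\tr\psi(\cA),
\]
and $f(y)=\psi(y)/y^2$ is 5-Lipschitz with $f(0)=0$. \done

\subsection{\sc Proofs of the Theorems}

\pf{ of Theorem~\ref{th:main}} Rescale so that $Kb^2=1$. Take $\delta=\delta_N$, $\omega_p=X_p$ and $w_p=1/(Kn_i)$. Then $\sum w_p=1$ and $\sum w_p^2=\delta^2$.

{\em Decomposition.} Put $\pi_{ik}=n_in_kc_{ik}^2/(\gamma_i\gamma_k)$. For $i\ne k$ we have $\gamma_i+\gamma_k\ge1$, so $\pi_{ik}\le n_in_kN^{-2}(\gamma_i^{-1}+\gamma_k^{-1})$. Therefore
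\begin{equation}\label{eq:pi}
\pi_{ii}\le2,\qquad\sum_{i\ne k}\pi_{ik}\le2,\qquad\sum_{i\ne k}\frac{\pi_{ik}}{n_i}\le\frac KN+\max_k\frac{K-1}{N-n_k}\le3K\delta^2 .
\end{equation}
The last step is the inequality between harmonic and arithmetic means.

Write $g_i(X_p,X_{p'})=\frac12(Y_p+Y_{p'})+g^\circ_{pp'}$, where $g^\circ$ is centered in each argument. By (\ref{eq:kappa}) and Jensen's inequality, any inner product of such terms, formed from distinct observations of groups $i$ and $k$, has squared $L^4$ norm at most $C/(K\gamma_i\gamma_k)$. The version of $U_{ii}$ computed with $g_i$ is the sum of three completely degenerate $U$-statistics, whose kernels $\psi_2,\psi_3,\psi_4$ are the symmetrizations of
\[
\la Y_1,Y_2\ra,\qquad2\la Y_1,g^\circ_{23}\ra,\qquad\la g^\circ_{12},g^\circ_{34}\ra .
\]
Consequently
\[
U_N^0=Q+R+R_o,\qquad Q=\sum_{p\ne q}A_{pq},\qquad A_{pq}=c_{ik}\la Y_p,Y_q\ra,\qquad A_{pp}=0 .
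\]
Here $R=\sum_iR_i$ contains the within-group terms of orders 3 and 4, and $R_o$ the between-group ones. By orthogonality and (\ref{eq:pi}),
\[
\sum_q\|A_{pq}\|_4^2\le Cw_p,\qquad\EE R_i^2\le\frac C{Kn_i},\qquad\EE R_o^2\le\frac CK\sum_{i\ne k}\frac{\pi_{ik}}{n_i}\le C\delta^2 .
\]
The components of order $r$ in $R_i$ that contain $p$ have squared $L^4$ norms summing to at most $Cn_i^{1-r}/K$. Hence $Q+R$ is admissible and $R_o$ is negligible. Let $\cA$ be as in Lemma~\ref{le:gram}, and put
\[
\tau^2=\Var R\le CK\delta^2,\qquad\sigma^2=\Var(Q+R)=2\|\cA\|_S^2+\tau^2\in[2,C].
\]

The matrix $(c_{ik})$ exceeds the nonnegative definite matrix $(a_{ik}/(n_in_k))$ by a nonnegative diagonal. So $\cA$ becomes nonnegative definite when the omitted blocks $p=q$ are restored. These have norm at most $c_{ii}\|\cB_i\|_S\le CK^{-1/2}/n_i\le C\delta^{1/2}$. Thus $F_0=\tilde Q+\tau Z_0$, whose $\lambda_k$ are the eigenvalues of $\cA$, belongs to $\mathcal Q$. Let $G$ be its distribution function.

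{\em Gaussian approximation.} Let $G(x)\ge\beta$ and $F_t=\tilde Q+\sqrt t\tilde R+\sqrt{1-t}\,\tau Z_0$. Let $S=\sum S_i$ be $\tilde R$ or $\bar R$, where $\bar R$ is $\tilde R$ with its component of order $r$ divided by $r$. Split $\tilde Q$ into its parts $\tilde Q_{ik}$ on the unordered pairs of groups $\{i,k\}$, so that $\sum_k\EE\tilde Q_{ik}^2\le C/K$. Then
\[
\la D\tilde Q,DS\ra=\sum_i\la D\tilde Q_{ii},DS_i\ra+\sum_{i\ne k}\la D\tilde Q_{ik},DS_i\ra .
\]
The terms of the first sum are independent, and are centered because the chaos orders differ. Each term of the second is centered given either of its two groups, so different unordered pairs are orthogonal. By hypercontractivity,
\begin{equation}\label{eq:cross}
\EE\la D\tilde Q,DS\ra^2+\Var\la D\tilde R,DS\ra\le C\sum_i\Big\{\frac1{K^2n_i}+\frac1{K^2n_i^2}\Big\}\le C\delta^2 .
\end{equation}
As $\EE\|D\tilde R\|^2\ge\tau^2$, outside a rare event we have $\|DF_t\|^2\ge\|DF_0\|^2-\epsilon\ge\tau^2-\epsilon$. Let $u\ge\epsilon$. If $\tau^2>2u$, the event $\|DF_t\|^2\le u$ is rare. If $\tau^2\le2u$, then $\PP(|F_t-F_0|>\eta/2)\le C_pu^{p/2}$. So the regularity of $F_0$ at $x$, given by Lemma~\ref{le:quad}(i), passes to all $F_t$, with $\eta/2$. Integration by parts gives
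\[
\frac d{dt}\EE\phi(F_t)=\frac12\EE\,\phi''(F_t)\big\{t^{-1/2}\la D\tilde Q,D\bar R\ra+\la D\tilde R,D\bar R\ra-\tau^2\big\},
\]
and $\EE\la D\tilde R,D\bar R\ra=\tau^2$. With ramps of width $\delta$, Lemma~\ref{le:ibp} and (\ref{eq:cross}) yield $|\PP(F_1\le x)-G(x)|\le C\delta$. By Proposition~\ref{pr:inv}, for every negligible $R'$,
\begin{equation}\label{eq:data}
|\PP(U_N^0+R'\le x)-G(x)|\le C\delta\qquad\text{if }G(x)\ge\beta .
\end{equation}

{\em The bootstrap.} The differences in Steps 1 and 2 cancel the $\theta_i$, so $\hat A$ and $\hat\sigma^2$ can be computed from the $g_i$. Given $X_p$ and $X_q$, the entry $\hat A_{pq}$ is a one- or two-sample $U$-statistic with mean $A_{pq}$. Hence
\[
\EE(\hat A_{pq}-A_{pq})^2\le\frac{Cc_{ik}^2}{K\gamma_i\gamma_k}\Big(\frac1{n_i}+\frac1{n_k}\Big).
\]
Let $A_i,\hat A_i$ be the within-group blocks, and $A_o$ the rest of $A$. By (\ref{eq:pi}), the variables
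\begin{equation}\label{eq:n1}
K^{-1/2}\|\hat A-A\|_S,\qquad\|\hat A_o-A_o\|_S
\end{equation}
are negligible, and $\EE\|A_o\|_S^2\le C/K$.

Given the first $r$ pairs $(x_a,x_a')$, the two factors in $\hat\zeta_{i,r}$ are independent, each with mean $\nabla_1\cdots\nabla_r\psi_r$. So $\EE\hat\zeta_{i,r}=\EE\psi_r^2$, and $\hat\sigma^2$ would be unbiased for $\sigma^2$ if $\hat A_o$ were replaced by $A_o$. Let $V_i$ stand for $\|A_i\|_S^2$, for $\|\hat A_i\|_S^2$, or for the $i$-th summand of $\hat\sigma^2$. Each is a bounded combination of $U$-statistics of order at most 10 in group $i$, with kernels of $L^2$ norm at most $C/K$. Thus $|\EE V_i|\le C/K$ and $\Var V_i\le C/(K^2n_i)$. It follows that
\begin{equation}\label{eq:n2}
\Big|\sum_i(V_i-\EE V_i)\Big|,\qquad\Big\{\sum_i(V_i-\EE V_i)^2\Big\}^{1/2},\qquad\big|\|A_o\|_S^2-\EE\|A_o\|_S^2\big|
\end{equation}
are negligible, the last by the Efron--Stein inequality. Let $\Delta$ be the sum of $\delta$, $\Delta_0$ and all the variables in (\ref{eq:n1}) and (\ref{eq:n2}). It is negligible.

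Suppose that $\Delta\le c$. Since $\sum_i\EE\|\hat A_i\|_S^2\ge\sum_i\EE\|A_i\|_S^2\ge1$, the quantities $\|A\|_S$, $\|\hat A\|_S$ and $\hat\sigma$ lie between positive constants, and $|\hat\sigma^2-\sigma^2|\le C\Delta$. By the triangle inequality for the Schatten 4-norm,
\[
\|A^2\|_S\le2\Big(\sum_i\|A_i\|_S^4\Big)^{1/2}+2\|A_o\|_S^2\le C(K^{-1/2}+\Delta).
\]
The same bound holds for $\hat A$, and therefore for $A^*$. As $K\delta^2\le1$, we have $\tau^2\le CK^{1/2}\delta$, and so $|\hat\sigma^2-2\|\hat A\|_S^2|\le CK^{1/2}\Delta$. This gives $\|A^*-A\|_S\le C\min(1,K^{1/2}\Delta)$. The Hoffman--Wielandt and Cauchy--Schwarz inequalities now yield
\[
d(A^*,A)\le\tfrac32\|A^*-A\|_S\big\{\|(A^*)^2\|_S+\|A^2\|_S\big\}\le C\Delta .
\]
With Lemma~\ref{le:gram}, $d(A^*,\cA)\le C\Delta$. In particular, the eigenvalues of $A^*$ are at least $-C\Delta^{1/3}$. Given the data, $U_N^*$ is a Gaussian quadratic form with these eigenvalues and variance $\hat\sigma^2$. Lemma~\ref{le:quad}(iii), with $\Delta$ in place of $\delta$, gives
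\begin{equation}\label{eq:boot}
|G_U^*(x)-G(x)|\le C\Delta\qquad\text{if }G(x)\ge\beta .
\end{equation}
This bound is trivial when $\Delta>c$.

{\em Conclusion.} For small $\delta$, (\ref{eq:data}) at the $\beta/2$-quantile of $G$ shows that $\PP(U_N^0\le x)\ge\beta$ implies $G(x)\ge\beta/2$. So (\ref{eq:data}) and (\ref{eq:boot}), with $\beta/2$, prove (i).

For (ii), let $G(x_\alpha)=1-\alpha$. By (\ref{eq:boot}) and Lemma~\ref{le:quad}(ii), $|d_\alpha^*-x_\alpha|\le C\Delta$ on $\{\Delta\le c\}$. Also $\PP(\Delta>c)\le C\delta^2$. Apply (\ref{eq:data}) at $x_\alpha$ with $R'=(x_\alpha-d_\alpha^*)\one\{\Delta\le c\}$. \done

\pf{ of Theorem~\ref{th:T}} The hypothesis implies (\ref{eq:kappa}). Keep the normalization $Kb^2=1$. We have $\hat m=\sum_in_i\gamma_i(\|\hat\theta_i\|^2-U_{ii})$, which may be computed from the $g_i$. Only a fraction $O(1/n_i)$ of the terms in $\|\hat\theta_i\|^2$ have overlapping pairs. So the $i$-th summand is $\gamma_i$ times a bounded combination of $U$-statistics, each with an inner product of two values of $g_i$ as its kernel. Hence $\Var\hat m\le CK\delta^2$.

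Put $m=\EE\hat m$. The proof of (\ref{eq:data}) remains valid with $\sqrt K\delta$ in place of $\delta$, and then $R'=\hat m-m$ is negligible. For $G(x-m)\ge\beta/2$, this gives $|\PP(T_N^0\le x)-G(x-m)|\le C\sqrt K\delta$. For the same $x$, (\ref{eq:boot}) and Lemma~\ref{le:quad}(i) give
\[
|G_T^*(x)-G(x-m)|=|G_U^*(x-\hat m)-G(x-m)|\le C(\Delta+|\hat m-m|).
\]
Take expectations and conclude as before. \done

\pf{ of Theorem~\ref{th:min}} Here we do not rescale $g$. Let $g_i^M$ be $g_i\one\{\|g_i\|\le M\}$ minus its mean, and mark the resulting statistics by $M$. Uniform integrability gives $t_M^2:=\sup\EE\|g_i-g_i^M\|^2\to0$ as $M\to\infty$. For large fixed $M$, the $g_i^M$ satisfy (\ref{eq:kappa}) with a constant $\kappa(M)$. The proofs of (\ref{eq:data}) and (\ref{eq:boot}) apply to any centered symmetric kernels $g_i$. Since $\beta$ is arbitrary and $G^M$ is continuous, the laws of $U_N^{0,M}$ and $U_N^{*,M}$ are within $o_P(1)$ of $G^M$ in Kolmogorov distance.

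Bilinearity, orthogonality and (\ref{eq:pi}) give, using second moments only,
\[
\EE(U_N^0-U_N^{0,M})^2+\EE\|\hat A-\hat A^M\|_S^2\le CKt_M^2,\qquad\EE|\hat\sigma^2-(\hat\sigma^M)^2|\le CKt_M ,
\]
with $C$ free of $M$. By (\ref{eq:n1}) and (\ref{eq:n2}), $\|\hat A^M\|_S^2/K$ and $(\hat\sigma^M)^2/K$ lie, with probability tending to one, between positive constants free of $M$. Therefore $(U_N^0-U_N^{0,M})/\sqrt K$ and $\|A^*-A^{*,M}\|_S/\sqrt K$ tend to zero in probability, if we first pass to the limit along the sequence and then let $M\to\infty$. By (\ref{eq:cw}), the functions $G^M(\sqrt K\,\cdot)$ are uniformly equicontinuous. This proves the claim on $\rho_0(G_U^*,U_N^0)$, and with it the claim on the size.

If $K$ is bounded, then $\EE|\hat m-\hat m^M|\le Ct_M$ and $\Var\hat m^M\to0$. So $\hat m-\EE\hat m\to0$ in probability, and equicontinuity gives the last claim. \done

\pf{ of Theorem~\ref{th:low}} We use Le Cam's two-point bound. If two laws have Kullback--Leibler divergence at most $C$, every estimator of a real functional has, under one of them, mean absolute error at least $e^{-C}/4$ times the difference between its two values. Changing each $\vartheta_i$ from 1 to $1+t_i\le2$ gives divergence at most $\sum n_it_i^2$.

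(i) Let $t_i=c_0/(n_iK\delta_N)$, so that $\sum n_it_i^2=c_0^2$. Let $\PP_s$ correspond to $\vartheta_i=1+st_i$, $0\le s\le1$. The variable $U=U_N/\sqrt K=K^{-1/2}\sum_{p\ne q}c_{ik}\xi_p\xi_q$ is multilinear and has bounded variance. The heat equation gives
\[
\frac d{ds}\EE_s\psi(U)=\EE_sW\psi''(U),\qquad W=\frac12\sum_pt_i\Big(\frac{\partial U}{\partial\xi_p}\Big)^2 .
\]
Here $\EE_sW\asymp K^{-1}\sum_it_i\gamma_i\asymp c_0\delta_N$, since only the largest group can have $\gamma_i<1/2$.

Let $x_0$ be the $(1+\beta)/2$-quantile of $U$ under $\PP_0$. For small $c_0$, Pinsker's inequality gives $\PP_s(U\le x_0)\ge\beta$ and $\PP_s(U>x_0)\ge(1-\beta)/4$ for all $s$. Let $\psi$ vanish up to $x_0$, with $\psi''=\one_{(x_0,x_0+M]}-\one_{(x_0+M,x_0+2M]}$. By (\ref{eq:cw}) for $W$, and the Cauchy--Schwarz and Chebyshev inequalities,
\[
\EE_sW\psi''(U)\ge\EE_sW\one\{U>x_0\}-2\EE_sW\one\{U>x_0+M\}\ge(c-C/M)\EE_sW .
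\]
For a large constant $M$ we obtain $\EE_1\psi(U)-\EE_0\psi(U)\ge c\delta_N$. As $\psi'\ge0$ is supported in $[x_0,\infty)$ and has integral $M^2$, the two distribution functions differ by at least $c\delta_N$ at some $x\ge x_0$.

(ii) Now $\delta_N=N^{-1/2}$. Take all $\vartheta_i$ equal to 1, or all equal to $(1+M\delta_N)^{1/2}$. The second choice multiplies $U_N$ by $1+M\delta_N$, and the divergence is at most $M^2$. Normalize and define $G$ under the first choice. By (\ref{eq:cw}), one of the quantiles of $G$ of levels $(1+2\beta)/3$ and $(2+\beta)/3$, say $x$, has $|x|\ge c$. By Lemma~\ref{le:quad}(ii) and (\ref{eq:data}), the two distribution functions differ at $x$ by at least $(cM-C)\delta_N$. Choose $M$ large. For large $N$, both functions exceed $\beta$ at $x$.

(iii) With a common variance $\vartheta$, we have $U_N=\vartheta(Z^2-S)$, where $Z$ is standard normal and $S\sim\chi^2_{N-2}/(N-2)$ is independent of $Z$. Thus $\PP(U_N\le-1)=\PP(Z^2\le S-1/\vartheta)$. Compare $1/\vartheta=1$ with $1/\vartheta=1-N^{-1/2}$, for which the divergence is bounded. The conditional probability given $S$ can only increase. On the event $1\le S\le1+N^{-1/2}$, which has probability at least $c$, it increases by at least $cN^{-1/4}$. \done

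\end{document}
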